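\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dext}{\mathrm{diam}_{\mathrm{ext}}}
\newcommand{\dint}{\mathrm{diam}_{\mathrm{int}}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\AvC}{\mathrm{AvC}}

\title{A short proof of the tail exponents of the three-dimensional uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Liu and Shiraishi determined the tail exponents of the extrinsic diameter, intrinsic diameter and volume of the past of the origin in the three-dimensional uniform spanning tree. We give a short proof of their theorems, with powers of the logarithm in place of their subpolynomial errors. The main observation is that a past of large diameter is very likely to meet every residue class modulo a large integer, and so has large volume. This reduces the problem to a first moment. The same argument treats the $0$-tree of the $0$-wired uniform spanning forest and gives their upper bounds for sandpile avalanches. We do not recover their lower bounds for avalanches, which rest on a first-wave identity that we show to be incorrect.
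\end{abstract}

\section{Introduction}
The \emph{uniform spanning tree} (UST) of $\Z^3$ is the weak limit of uniformly chosen spanning trees of large boxes. Pemantle \cite{Pem91} constructed it and showed that it is a tree with one end; see also \cite{BLPS01}. Each vertex therefore has a unique path to infinity, and by Wilson's algorithm \cite{Wil96} this path is a loop-erased random walk (LERW). The \emph{past} of the origin is the finite set of vertices whose paths run through the origin.

Lyons, Morris and Schramm \cite{LMS08} proved a polynomial tail bound for the diameter of the past in every dimension $d\geq3$. Hutchcroft \cite{Hut20} found the exact exponents for $d\geq5$, and Hutchcroft and Sousi \cite{HS23} found the logarithmic corrections for $d=4$. In three dimensions, the length of a single branch is well understood through the work of Shiraishi \cite{Shi18} and Li and Shiraishi \cite{LS19}. The three-dimensional exponents of the past were obtained by Li, Liu and Shiraishi \cite{LLS26}, who also applied their method to the \emph{Abelian sandpile model}. Theirs is the only earlier proof we know of, and the purpose of this paper is to give a simpler one.

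\medskip

Let $\fP$ be the past of the origin, and let $\beta=2-\alpha\in(1,5/3]$ be the growth exponent of 3D LERW, where $\alpha$ is its intersection exponent. As in \cite{LLS26}, put
\[
\gamma:=1+\alpha=3-\beta,\qquad \eta:=\frac{1+\alpha}{2-\alpha}=\frac{\gamma}{\beta}.
\]
The remaining notation is explained in Section~\ref{sec:notation}.

\begin{thm}[Extrinsic exponent]\label{thm:ext}
For $R\geq2$,
\[
R^{-\gamma}\lesssim\PP\bigl(\dext(\fP)\geq R\bigr)\lesssim R^{-\gamma}(\log R)^{6}.
\]
\end{thm}

\begin{thm}[Intrinsic exponent]\label{thm:int}
For $n\geq2$,
\[
n^{-\eta}\lesssim\PP\bigl(\dint(\fP)\geq n\bigr)\lesssim n^{-\eta}(\log n)^{6+\eta}.
\]
\end{thm}

\begin{thm}[Volume exponent]\label{thm:vol}
For $n\geq2$,
\[
n^{-\gamma/3}(\log n)^{-2\gamma}\lesssim\PP\bigl(|\fP|\geq n\bigr)\lesssim n^{-\gamma/3}(\log n)^{6}.
\]
\end{thm}

These statements imply \cite[Theorems 1.1--1.3]{LLS26}, where the errors are arbitrarily small powers. The lower bound in Theorem~\ref{thm:int} has no error term. A different route to that refinement is outlined in \cite[Remark 3.3]{LLS26}.

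The proof has two steps. The first shows that \emph{a long past has large volume}. Fix a residue class of $\Z^3$ modulo $r$, and start Wilson's algorithm from its points. If none of them is in the past, then their branches are infinite paths that avoid the origin, and one of these paths passes within distance $r$ of every vertex. A walk started at distance $R\gg r$ from the origin is very unlikely to get there without touching them. So a past of diameter $R$ should meet all $r^3$ residue classes, and then it has at least $r^3$ vertices. We can take $r$ of order $R/(\log R)^2$.

The second step is a first moment. By translation invariance, the mean volume of the past at scale $R$ is the mean length of LERW at that scale, which is of order $R^\beta$. Since a past that reaches scale $R$ has nearly $R^3$ vertices, it does so with probability about $R^{\beta-3}$.

Starting Wilson's algorithm from a mesh is a familiar device \cite{Sch00,BM11}, and its use for this problem is due to \cite{LLS26}. That paper uses a sequence of finer and finer meshes, controlled by a hittability estimate for LERW. We use the translates of one mesh, and we need only a classical hitting bound valid for every deterministic path. The proof in \cite{LLS26} also uses a one-point estimate for the past, a two-point estimate based on a separation lemma, and comparison theorems for distances and volumes in the UST. None of these appears here. The only fact about LERW that we quote concerns the time a single path takes to leave a box (Proposition~\ref{prop:lerw}), and for Theorems~\ref{thm:ext} and~\ref{thm:vol} its mean suffices.

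The argument applies equally to the $0$-tree $\fT$ of the $0$-wired uniform spanning forest ($0$-WUSF), whose mean volume at scale $R$ is of order $R^2$. Propositions~\ref{prop:T} and~\ref{prop:Tint} recover \cite[Propositions 4.2--4.4]{LLS26}, again with logarithmic errors.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Mean volume at scale $R$ & Extrinsic & Intrinsic & Volume\\
\hline
Past $\fP$ & $R^{\beta}$ & $3-\beta$ & $(3-\beta)/\beta$ & $(3-\beta)/3$\\
$0$-tree $\fT$ & $R^{2}$ & $1$ & $1/\beta$ & $1/3$\\
\hline
\end{tabular}
\caption{First moments and tail exponents. The value of $\beta$ is unknown. A recent preprint of Cai \cite{Cai26}, which we do not use, proves $\beta\geq3/2$.}
\end{table}

Finally, add one grain at the origin to the stationary sandpile on $\Z^3$, whose law is $\mathbf P$. Write $\AvC$ for the set of vertices that topple and $\Av$ for the total number of topplings.

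\begin{thm}[Avalanche bounds]\label{thm:asm}
For $R,n\geq2$,
\begin{gather*}
R^{-\gamma}\lesssim\mathbf P\bigl(\dext(\AvC)\geq R\bigr)\lesssim R^{-1}(\log R)^6,\\
n^{-\gamma/3}(\log n)^{-2\gamma}\lesssim\mathbf P(|\AvC|\geq n)\leq\mathbf P(\Av\geq n)\lesssim n^{-1/3}(\log n)^4.
\end{gather*}
\end{thm}

The upper bounds sharpen those of \cite[Theorems 1.5 and 1.6]{LLS26}. Those theorems also assert lower bounds with exponents $1$ and $1/3$, and \emph{we do not prove these}. They are derived in \cite{LLS26} from an identity for the first wave of the avalanche, and Remark~\ref{rmk:wave} shows that this identity fails. Our lower bounds have the exponents already obtained by Bhupatiraju, Hanson and J\'arai \cite{BHJ17}. The issue does not affect any statement about $\fP$ or $\fT$.

Section~\ref{sec:prelim} states the results we quote and proves the hitting bound. Theorems~\ref{thm:ext}--\ref{thm:vol} are proved in Section~\ref{sec:past}. Section~\ref{sec:tree} treats the $0$-tree, and Section~\ref{sec:asm} treats the sandpile.

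\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}\label{sec:notation}
\noindent\textbf{Constants.} The letters $c,C$ stand for positive absolute constants that may differ between occurrences. We write $f\lesssim g$ for $f\leq Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Tail probabilities are monotone, so it is enough to prove each tail estimate for large $R$ or $n$.

\medskip
\noindent\textbf{Sets and metrics.} We use the $\ell^\infty$-norm $\|\cdot\|$ on $\Z^3$, with boxes $B(x,R):=\{y:\|y-x\|\leq R\}$ and $B_R:=B(0,R)$. The diameter of a set in this norm is $\dext$, and the diameter of a tree in its graph distance is $\dint$. We write $\EE[X;F]$ for $\EE[X\mathbf 1_F]$.

\subsection{Simple and loop-erased random walk}
Let $S$ be simple random walk on $\Z^3$, and let $G(x,y)$ be its expected number of visits to $y$ when it starts at $x$. By \cite[Theorem 4.3.1]{LL10},
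\begin{equation}\label{eq:green}
G(x,y)\asymp(1+\|x-y\|)^{-1}.
\end{equation}
The next bound is classical. A version of it is used in \cite[Lemma 2.5]{LLS26} for the two-point estimate.

\begin{lemma}\label{lem:hit}
There are an integer $M\geq3$ and a constant $c_0>0$ with the following property. Let $r\geq2$ be an integer, and let $A\subseteq\Z^3$ contain an infinite self-avoiding path starting in $B(z,r)$. Start $S$ at $z$, and let $\sigma$ be the first time it is at distance $Mr$ from $z$. Then $S[0,\sigma)$ meets $A$ with probability at least $c_0/\log r$.
\end{lemma}
\begin{proof}
Choose $a_1,\dots,a_r\in A$ with $\|a_j-z\|=r+j$, so that $\|a_i-a_j\|\geq|i-j|$. Let $V$ count the visits to these points before time $\sigma$. By the strong Markov property and \eqref{eq:green},
\[
\EE V=\sum_{j=1}^r\bigl(G(z,a_j)-\EE\, G(S(\sigma),a_j)\bigr)\geq c-\frac{C}{M-2}\geq\frac c2
\]
if $M$ is large enough. The strong Markov property at the first visit gives
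\[
\EE V\leq\PP(V>0)\max_i\sum_{j=1}^rG(a_i,a_j)\lesssim\PP(V>0)\log r.\qedhere
\]
\end{proof}

The infinite LERW is the chronological loop erasure of $S[0,\infty)$. Let $\xi_R$ be the number of steps it takes to leave $B_R$ when started at the origin.

\begin{prop}[{\cite[Section 8]{Shi18}, \cite[Corollary 1.3]{LS19}}]\label{prop:lerw}
There is $a>0$ such that, for all $R,\lambda\geq1$,
\begin{gather}
\EE\,\xi_R\asymp R^\beta,\label{eq:mean}\\
\PP(\xi_R\geq\lambda R^\beta)\leq Ce^{-c\lambda},\label{eq:uptail}\\
\PP(\xi_R\leq\lambda^{-1}R^\beta)\leq Ce^{-c\lambda^a}.\label{eq:lowtail}
\end{gather}
\end{prop}
See also \cite[Section 3]{ACHS21}. Replacing Euclidean balls by boxes changes only the constants. We use \eqref{eq:uptail} only for intrinsic diameters, and \eqref{eq:lowtail} only for the intrinsic diameter of $\fT$.

\subsection{The UST, the \texorpdfstring{$0$}{0}-WUSF and Wilson's algorithm}
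Collapse the complement of $B_L$ to one vertex $\partial$. As $L\to\infty$, the uniform spanning tree of this graph converges weakly to the UST $\cU$ of $\Z^3$, which is almost surely connected and one-ended \cite{Pem91,BLPS01}. The \emph{branch} $\Gamma_x=(\Gamma_x(k))_{k\geq0}$ is the infinite self-avoiding path in $\cU$ starting at $x$. The past
\[
\fP:=\{x:0\in\Gamma_x\}
\]
is a finite subtree containing the origin.

Wilson's algorithm rooted at infinity \cite[Theorem 5.1]{BLPS01} says that $\Gamma_x$ is an infinite LERW from $x$, and more generally it gives the following rule.
\begin{itemize}
\item[(W)] Let $\Lambda$ be finite. Condition on $(\Gamma_y)_{y\in\Lambda}$, and let $A$ be the union of these branches. To sample $\Gamma_x$, run an independent simple random walk from $x$ until it hits $A$ (forever, if it never does), erase its loops, and continue along the branch that it hit.
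\end{itemize}

Next take a uniform spanning forest of the same finite graph with two components, one containing $0$ and the other containing $\partial$. Let $\fT_L$ be the component of $0$. The weak limit of these forests is the $0$-WUSF $\cU_0$, with law $\PP_0$, and $\fT$ is its component of $0$. It is generated by the same algorithm, with every walk also stopped at $0$; see \cite{JR08,LMS08,Hut20}. The branch from $x$ then ends at $0$ if $x\in\fT$, and is otherwise infinite and avoids $0$. Starting the algorithm at $x$ gives
\begin{equation}\label{eq:Tpoint}
\PP_0(x\in\fT)=G(x,0)/G(0,0).
\end{equation}

\subsection{The Abelian sandpile and its waves}
This subsection is needed only in Section~\ref{sec:asm}. A vertex of $\Z^3$ with at least six grains is unstable, and it topples by passing one grain to each neighbour. In $B_L$, grains that leave the box disappear. The stationary law $\nu_L$ is uniform on the recurrent configurations. These are as numerous as the spanning trees above, and a stable configuration lying above a recurrent one is recurrent. The laws $\nu_L$ converge weakly to $\mathbf P$, under which avalanches are almost surely finite. For these facts see \cite{JR08,BHJ17}.

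Add a grain at $0$. As long as $0$ is unstable, topple it once and then stabilize all other vertices. The sets $W_1,\dots,W_N$ toppled in the successive rounds are the \emph{waves}. No vertex topples twice in one round, so $\AvC=\bigcup_kW_k$ and $\Av=\sum_k|W_k|$.

\begin{prop}[{\cite{IKP94}, \cite[Section 2]{BHJ17}}]\label{prop:waves}
For every $A\subseteq B_L$,
\begin{equation}\label{eq:waves}
\sum_{k\geq1}\nu_L(N\geq k,\ W_k=A)=g_L\,\PP(\fT_L=A).
\end{equation}
Here $g_L$ is the number of two-component forests separating $0$ from $\partial$, divided by the number of spanning trees. It increases to $G(0,0)/6$ as $L\to\infty$.
\end{prop}

\section{Estimates for the past of the origin}\label{sec:past}
\subsection{Extrinsic estimates}
With $c_0$ and $M$ from Lemma~\ref{lem:hit}, set
\[
\delta:=\frac{c_0}{45M},\qquad v(R):=\Bigl(\frac{\delta R}{(\log R)^2}\Bigr)^3.
\]

\begin{prop}[A long past has large volume]\label{prop:key}
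For $R\geq2$,
\[
\PP\bigl(\dext(\fP)\geq R,\ |\fP\cap B_{2R}|<v(R)\bigr)\lesssim R^{-3}.
\]
\end{prop}
\begin{proof}
Let $R$ be large, put $r:=\lceil\delta R/(\log R)^2\rceil$, and split $B_{2R}$ into its $r^3$ residue classes modulo $r\Z^3$. On the event in question, $\fP$ misses one of these classes, because $v(R)\leq r^3$. Since $\fP$ is connected and contains $0$, it also contains a vertex $x$ with $R/2\leq\|x\|\leq R$. There are at most $CR^6$ choices of such a vertex $x$ and a class $\Lambda$. It therefore suffices to show, for each choice, that
\begin{equation}\label{eq:class}
\PP(x\in\fP,\ \fP\cap\Lambda=\varnothing)\leq R^{-9}.
\end{equation}

Condition on the branches from $\Lambda$, and let $A$ be their union. The event $\fP\cap\Lambda=\varnothing$ says exactly that $0\notin A$. In that case, by (W), $x$ can belong to $\fP$ only if an independent walk $S$ from $x$ visits $0$ before $A$.

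Let $\sigma_0:=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $S$ is at distance $Mr$ from $S(\sigma_i)$. Put
\[
m:=\Bigl\lfloor\frac{R}{2Mr}\Bigr\rfloor\geq\frac{(\log R)^2}{5M\delta}=\frac{9(\log R)^2}{c_0}.
\]
Before time $\sigma_m$ the walk is at distance less than $R/2$ from $x$, so it has not visited $0$. It must therefore avoid $A$ during each interval $[\sigma_i,\sigma_{i+1})$ with $0\leq i<m$. For these $i$, the box $B(S(\sigma_i),r)$ lies in $B_{2R}$. It thus contains a point of $\Lambda$, whose branch is an infinite path in $A$. By Lemma~\ref{lem:hit} and the strong Markov property, the walk avoids $A$ during all $m$ intervals with probability at most
\[
\Bigl(1-\frac{c_0}{\log r}\Bigr)^m\leq\exp\Bigl(-\frac{c_0m}{\log R}\Bigr)\leq R^{-9}.
\]
This proves \eqref{eq:class}.
\end{proof}

The first moments come from the mass-transport principle, a standard tool for studying the past (see \cite{BLPS01,Hut20}). On $\Z^3$ it is a change of variable.

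\begin{lemma}\label{lem:moment}
For $R,n\geq1$,
\begin{align}
\EE|\fP\cap B_R|&\gtrsim R^\beta,\label{eq:m1}\\
\EE\bigl[|\fP|;\ \dext(\fP)\leq R\bigr]&\lesssim R^\beta,\label{eq:m2}\\
\EE\bigl[|\fP|;\ \dint(\fP)\leq n\bigr]&\leq n+1.\label{eq:m3}
\end{align}
\end{lemma}
\begin{proof}
Let $\mathcal W$ be a translation-invariant family of finite paths. Translating by $-x$ gives
\begin{align*}
\EE\,\#\{x\in\fP:\text{the path from $x$ to $0$ is in }\mathcal W\}
&=\sum_{k\geq0}\sum_x\PP\bigl(\Gamma_x[0,k]\in\mathcal W,\ \Gamma_x(k)=0\bigr)\\
&=\sum_{k\geq0}\sum_x\PP\bigl(\Gamma_0[0,k]\in\mathcal W,\ \Gamma_0(k)=-x\bigr)\\
&=\EE\,\#\{k\geq0:\Gamma_0[0,k]\in\mathcal W\}.
\end{align*}
For \eqref{eq:m1}, take the paths that end within distance $R$ of their starting point. The last count is then at least $\xi_R$. For \eqref{eq:m2}, take the paths that stay within distance $R$ of their starting point. The last count is then $\xi_R$, and the first count is $|\fP|$ whenever $\dext(\fP)\leq R$. In both cases apply \eqref{eq:mean}. For \eqref{eq:m3}, take the paths with at most $n$ steps.
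\end{proof}

All three lower bounds follow from one consequence of \eqref{eq:m1}.

\begin{lemma}\label{lem:lower}
If $F$ is an event, $t\geq1$ and $\EE[|\fP|;F^c]\leq t$, then $\PP(F)\gtrsim t^{1-3/\beta}$.
\end{lemma}
\begin{proof}
Let $L:=Ct^{1/\beta}$ with $C$ large. By \eqref{eq:m1},
\[
2t\leq\EE|\fP\cap B_L|\leq t+|B_L|\,\PP(F).
\]
Hence $\PP(F)\geq t/|B_L|\gtrsim t^{1-3/\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By \eqref{eq:m2}, Lemma~\ref{lem:lower} applies to $F=\{\dext(\fP)\geq R\}$ with $t=CR^\beta$. This gives the lower bound. For the upper bound, Proposition~\ref{prop:key}, Markov's inequality and \eqref{eq:m2} give
\[
\PP\bigl(R\leq\dext(\fP)\leq2R\bigr)\leq CR^{-3}+\frac{\EE[|\fP|;\ \dext(\fP)\leq2R]}{v(R)}\lesssim R^{-\gamma}(\log R)^6.
\]
Since $\fP$ is finite, summing over the scales $R,2R,4R,\dots$ finishes the proof.
\end{proof}

\subsection{Intrinsic and volume estimates}
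\begin{proof}[Proof of Theorem~\ref{thm:int}]
The lower bound follows from \eqref{eq:m3} and Lemma~\ref{lem:lower} with $t=n+1$, since $1-3/\beta=-\eta$.

For the upper bound, suppose that $\dint(\fP)\geq n$ and $\dext(\fP)\leq R$. Then some $x\in\fP\subseteq B_R$ is at tree distance at least $n/2$ from $0$, and $\Gamma_x$ stays in $B(x,R)$ for at least $n/2$ steps. A union bound over $x$ gives
\begin{equation}\label{eq:intsplit}
\PP\bigl(\dint(\fP)\geq n\bigr)\leq\PP\bigl(\dext(\fP)\geq R\bigr)+|B_R|\,\PP(\xi_R\geq n/2).
\end{equation}
Take $R:=(bn/\log n)^{1/\beta}$. By \eqref{eq:uptail}, the last term is at most $Cn^{-2}$ if the constant $b>0$ is small enough. By Theorem~\ref{thm:ext}, the other term is at most $Cn^{-\eta}(\log n)^{6+\eta}$. As $\eta<2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
The upper bound follows from Theorem~\ref{thm:ext}, because $|\fP|\leq(1+\dext(\fP))^3$.

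For the lower bound, take $R:=\delta^{-1}n^{1/3}(\log n)^2$, so that $v(R)\geq n$ for large $n$. By \eqref{eq:m2} and Proposition~\ref{prop:key},
\begin{align*}
\EE\bigl[|\fP|;\ |\fP|<n\bigr]
&\leq\EE\bigl[|\fP|;\ \dext(\fP)\leq R\bigr]+n\,\PP\bigl(\dext(\fP)\geq R,\ |\fP|<v(R)\bigr)\\
&\lesssim R^\beta+nR^{-3}\lesssim R^\beta.
\end{align*}
Lemma~\ref{lem:lower} now gives $\PP(|\fP|\geq n)\gtrsim R^{-\gamma}\asymp n^{-\gamma/3}(\log n)^{-2\gamma}$.
\end{proof}

\section{Estimates for the \texorpdfstring{$0$}{0}-tree}\label{sec:tree}
The extrinsic and volume estimates for $\fT$ use no quantitative information about LERW.

\begin{prop}\label{prop:T}
For $R,n\geq2$,
\begin{gather*}
R^{-1}\lesssim\PP_0\bigl(\dext(\fT)\geq R\bigr)\lesssim R^{-1}(\log R)^6,\\
n^{-1/3}(\log n)^{-2}\lesssim\PP_0\bigl(|\fT|\geq n\bigr)\lesssim n^{-1/3}(\log n)^6.
\end{gather*}
\end{prop}
\begin{proof}
Proposition~\ref{prop:key} holds for $\fT$ with the same proof. Indeed, if $\fT\cap\Lambda=\varnothing$, then the branches from $\Lambda$ are infinite and avoid $0$, and $x\in\fT$ only if its walk reaches $0$ before hitting them. Summing \eqref{eq:Tpoint} over a box gives
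\begin{equation}\label{eq:Tmean}
\EE_0|\fT\cap B_R|\asymp R^2.
\end{equation}
Therefore
\[
\PP_0\bigl(\dext(\fT)\geq R\bigr)\leq CR^{-3}+\frac{\EE_0|\fT\cap B_{2R}|}{v(R)}\lesssim R^{-1}(\log R)^6.
\]
The upper bound for the volume follows from $|\fT|\leq(1+\dext(\fT))^3$.

By \eqref{eq:Tmean}, the estimates \eqref{eq:m1} and \eqref{eq:m2} hold for $\fT$ with $2$ in place of $\beta$, and hence so does Lemma~\ref{lem:lower}. Apart from Proposition~\ref{prop:key}, the lower bounds in Theorems~\ref{thm:ext} and~\ref{thm:vol} used nothing else. They therefore hold for $\fT$ with $\gamma=3-\beta$ replaced by $1$.
\end{proof}

\begin{prop}\label{prop:Tint}
For $n\geq2$,
\[
n^{-1/\beta}(\log n)^{-C}\lesssim\PP_0\bigl(\dint(\fT)\geq n\bigr)\lesssim n^{-1/\beta}(\log n)^{C}.
\]
\end{prop}
\begin{proof}
The Feder--Mihail theorem \cite[Theorem 4.6]{LP16} says that, in a uniform spanning tree of a finite graph, the presence of an edge is negatively correlated with every increasing event of the other edges. Apply it to an extra edge joining $0$ to $\partial$, and let $L\to\infty$. It follows that an increasing event depending on finitely many edges is no more likely for $\cU_0$ than for $\cU$. Note also that the path between $x$ and $y$ in $\cU$ is the union of an initial segment of $\Gamma_x$ and an initial segment of $\Gamma_y$.

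Suppose that $\dint(\fT)\geq n$ and $\dext(\fT)\leq R$. Then $\cU_0$ contains a self-avoiding path in $B_R$ with at least $n$ steps and extrinsic diameter at most $R$. For such a path in $\cU$, one of the two segments has at least $n/2$ steps. So this event has probability at most $|B_R|\,\PP(\xi_R\geq n/2)$, and \eqref{eq:intsplit} holds for $\fT$. The same choice of $R$ as there, with Proposition~\ref{prop:T}, gives the upper bound.

Suppose instead that $\dint(\fT)<n$ and $\dext(\fT)\geq3R$. Then $\cU_0$ contains a self-avoiding path in $B_n$ with fewer than $n$ steps whose endpoints are at least $3R$ apart. For such a path in $\cU$, one of the two segments ends at distance more than $R$ from its start. Hence
\[
\PP_0\bigl(\dint(\fT)\geq n\bigr)\geq\PP_0\bigl(\dext(\fT)\geq3R\bigr)-|B_n|\,\PP(\xi_R\leq n).
\]
Take $R:=(n(\log n)^{2/a})^{1/\beta}$. The first term is at least $c/R$ by Proposition~\ref{prop:T}, and the second is at most $Cn^3e^{-c(\log n)^2}$ by \eqref{eq:lowtail}. This gives the lower bound.
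\end{proof}

\section{Application to the Abelian sandpile model}\label{sec:asm}
The passage from trees to avalanches follows \cite{BHJ17} and \cite[Section 9]{Hut20}. We include it to show what the wave correspondence does and does not give.

\begin{proof}[Proof of Theorem~\ref{thm:asm}]
Let $A\ni0$ be finite. The event $\AvC=A$, and the value of $\Av$ on it, depend only on the heights in and next to $A$. The event $\fT=A$ depends only on the edges meeting $A$. So does the event $\fP=A$, which says that exactly one tree edge leaves $A$ and that it does so at $0$. This justifies the limits $L\to\infty$ below.

\emph{Upper bounds.} An avalanche leaves $B_m$ only if one of its waves does, and $\Av=\sum_k|W_k|$. Summing \eqref{eq:waves} and letting $L\to\infty$, we obtain from Proposition~\ref{prop:T} and \eqref{eq:Tmean} that, for $m\geq2$,
\begin{gather*}
\mathbf P(\AvC\nsubseteq B_m)\lesssim\PP_0(\fT\nsubseteq B_m)\lesssim m^{-1}(\log m)^6,\\
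\mathbf E[\Av;\ \AvC\subseteq B_m]\lesssim\EE_0[|\fT|;\ \fT\subseteq B_m]\lesssim m^2.
\end{gather*}
The first line with $m=R/3$ bounds the diameter. The two lines and Markov's inequality give
\[
\mathbf P(\Av\geq n)\lesssim m^{-1}(\log m)^6+m^2/n,
\]
and we take $m=n^{1/3}(\log n)^2$.

\emph{Lower bounds.} The origin holds exactly six grains at the start of each wave, so a wave that misses a neighbour of $0$ is the last one. Let $\fP_L$ be the past of $0$ in the uniform spanning tree rooted at $\partial$. Deleting the first edge of the path from $0$ to $\partial$ produces a two-component forest in which the component of $0$ is $\fP_L$. This component misses a neighbour of $0$, and the map is at most six-to-one. By \eqref{eq:waves},
\[
\nu_L(N\geq1,\ W_N=A)\geq\tfrac16\,\PP(\fP_L=A)\qquad\text{for all }A\subseteq B_L.
\]
Sum over the sets with $\dext(A)\geq R$, or over those with $|A|\geq n$, and use $W_N\subseteq\AvC$. Letting $L\to\infty$ and applying Theorems~\ref{thm:ext} and~\ref{thm:vol} completes the proof.
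\end{proof}

\begin{rmk}[The first wave]\label{rmk:wave}
The sum in \eqref{eq:waves} runs over all waves; see also the account in \cite[Section 1.2]{Bou26}. The avalanche lower bounds in \cite{LLS26} rely on Lemmas 2.14 and 2.15 of that paper. These assert that the term $k=1$ alone equals the right-hand side whenever $A$ contains a neighbour of $0$. By \eqref{eq:waves}, this would mean that a second wave never contains a neighbour of $0$.

Suppose, however, that all heights in $B_2$ equal five. Raising heights preserves recurrence, so this event has probability at least $6^{-125}$ for every $L\geq2$. The first wave contains $B_2$. It therefore leaves six grains at $0$ and five at each neighbour, and the second wave contains all six neighbours. Thus
\[
\nu_L(N\geq1,\ |W_1|\geq2)\leq g_L\,\PP(|\fT_L|\geq2)-6^{-125},
\]
and the asserted identity fails both in finite volume and in the limit.

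What \eqref{eq:waves} and Proposition~\ref{prop:T} do show is that $1$ and $1/3$ are the exact exponents for the \emph{expected number} of large waves, in the limit $L\to\infty$. To obtain the same exponents for avalanches, one must rule out that these waves are concentrated in a much smaller number of avalanches. We have not been able to do this, and we make no claim that the lower bounds stated in \cite{LLS26} are false.
\end{rmk}

\end{document}
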